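\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

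\begin{document}

\title[A Short Proof of a Small-Noise Limit Theorem]{A Short Proof of the Small-Noise Limit Theorem for Controlled Functional Differential Equations with Gaussian Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Criens and Nendel showed that the risk-sensitive value of a controlled functional differential equation with small additive Gaussian noise is asymptotically bounded by the lower and upper values of a deterministic game. We give a short proof of their theorem under the same hypotheses. A triangular operator and one energy estimate reduce the game to a game in which the noise player has finitely many paths. The lower bound then follows by summing the Cameron--Martin formula over these paths, and the upper bound follows from Schilder's theorem. No variational representation, random shift or spectral theory is used. The reduction also shows that the limiting game always has a value, so the small-noise limit exists without convexity assumptions.
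\end{abstract}

\maketitle

\section{Introduction}

At low noise levels, risk-sensitive control is governed by a deterministic game. The model case is a diffusion
\[
dY_t=\mu(Y_t,\lambda_t)\,dt+\sqrt\eps\,dW_t
\]
whose controller minimizes $\eps\log\E[e^{\varphi(Y_1)/\eps}]$. As $\eps\downarrow0$, the Brownian motion $W$ turns into an opponent who chooses a path and is charged its energy, see \cite{FS,James}.

Criens and Nendel \cite{CN} recently extended this picture to
\[
dY_t=\mu(t,Y,\lambda_t)\,dt+\sqrt\eps\,d\X_t,\qquad Y_0=x_0,
\]
where the drift depends on the past of $Y$ and $\X$ is a Gaussian process that may have memory, such as fractional Brownian motion. Let $V^\eps$ be the optimal logarithmic value for a bounded uniformly continuous cost $\varphi$ on the path space. Let $I^-$ and $I^+$ be the lower and upper values of the game in which the opponent chooses a path in the Cameron--Martin space $\cH$ of $\X$. Their main result \cite[Theorem~2.6]{CN} is
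\begin{equation}\label{eq:intro}
I^-\le\liminf_{\eps\downarrow0}V^\eps\le\limsup_{\eps\downarrow0}V^\eps\le I^+.
\end{equation}
The purpose of this paper is to give a simpler proof of \eqref{eq:intro} in the same generality. As a by-product, we find that $I^-=I^+$ always holds. In \cite[Section~3]{CN}, this equality is derived from convexity and concavity assumptions, or by viscosity methods in special cases.

Our proof has three steps. First, we approximate the identity on $\cH$ by a finite-rank contraction that acts with a time delay. It is given by the formula $(\id+T)^{-1}T$ for a strictly triangular operator $T$, and its properties follow from expanding a square. Second, we round its coefficients. This produces a delayed map $q$ from the whole path space into a \emph{finite} set $F\subset\cH$. Third, we compare all quantities in \eqref{eq:intro} with the value $J(F)$ of the game in which the opponent is confined to $F$. For every $\delta>0$, a suitable $F$ satisfies
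\begin{equation}\label{eq:chain}
I^--\delta\le J(F)\le\liminf_{\eps\downarrow0}V^\eps\le\limsup_{\eps\downarrow0}V^\eps\le J(F)+\delta\le I^++\delta,
\end{equation}
and each of these inequalities takes a few lines.

The only earlier proof of \eqref{eq:intro} that we know is the one in \cite{CN}. It rests on Zhang's extension \cite{Zhang} of the Bou\'e--Dupuis formula \cite{BD98} to abstract Wiener spaces, and on the spectral multiplicity theorem. It also requires versions of Paley--Wiener integrals that are compatible with random shifts, and a jointly measurable non-anticipative evaluation map for controls. None of these is needed here. Because $F$ is finite, we only shift the noise by finitely many deterministic paths, and we only discard finitely many null sets. The results we quote are those of Fernique, Cameron--Martin, Schilder and Varadhan. They are stated in Section~\ref{sec:tools}, and none of them involves a control or a filtration.

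Several of our ideas have predecessors. We take from \cite{CN} the use of delayed finite-rank contractions, and the plan of feeding an adapted approximation of the noise into a strategy of the minimizer. In particular, Lemma~\ref{lem:Q} is essentially \cite[Lemma~4.2]{CN} with a different proof. That lemma is also a close relative of the Erdos density theorem for nest algebras \cite{Erdos}. Recovering a symmetric operator from its triangular part is classical in the theory of Volterra operators \cite{GK}. Tracking an input by a feedback of no greater energy is the idea behind the regularized extremal shift of Kryazhimskii and Osipov, see \cite{OKM}. The fixed point argument in Section~\ref{sec:first} is the usual one for strategies with delay \cite{CR,PTZ}, and obtaining a value from discrete games is a standard method \cite{EK}. For diffusions, small-noise control problems were linked to games by time discretization in \cite{DK} and by variational formulas in \cite{BD01}. Recent work on path-dependent equations with Brownian noise, again based on variational formulas, includes \cite{CF,CHK}.

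Section~\ref{sec:setup} contains the framework and the statement of the theorem. Section~\ref{sec:fair} shows that the game has a value. The theorem is proved in Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:fair}.

\section{The Setup and Main Result}\label{sec:setup}

We work in the framework of \cite{CN}. Let $\Omega:=C_0([0,1];\R^d)$ be the Banach space of continuous paths starting at zero, with coordinate process $\X$. We write $\|y\|_t:=\sup_{s\le t}|y(s)|$ and $\|y\|_\infty:=\|y\|_1$. Fix $x_0\in\R^d$ and a nonempty Polish space $\Lambda$ with a complete metric $d_\Lambda$.

\begin{SA}\label{SA:mu}
The drift $\mu\colon[0,1]\times C([0,1];\R^d)\times\Lambda\to\R^d$ is Borel. There are a constant $L>0$ and a modulus of continuity $m_\mu$ such that, for all values of the arguments,
\begin{gather*}
|\mu(t,y,\lambda)-\mu(t,y',\lambda)|\le L\|y-y'\|_t,\qquad |\mu(t,y,\lambda)|\le L(1+\|y\|_t),\\
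|\mu(t,y,\lambda)-\mu(t,y,\lambda')|\le m_\mu\big(d_\Lambda(\lambda,\lambda')\big).
\end{gather*}
In particular, $\mu$ is non-anticipative.
\end{SA}

Let $\P$ be a non-degenerate centered Gaussian measure on $\Omega$. Its Cameron--Martin space $\cH$ is a separable Hilbert space that is continuously embedded in $\Omega$. Its inner product and norm are denoted by $\la\cdot,\cdot\ra$ and $\|\cdot\|$, without subscript. The Paley--Wiener map $\cI\colon\cH\to L^2(\P)$ is the linear isometry onto a centered Gaussian family such that $\cI(g)=\gamma$ whenever $\gamma\in\Omega^*$ and $\gamma=\la\cdot,g\ra$ on $\cH$. With $\cN$ the collection of $\P$-null sets, put $\cF_t:=\sigma(\X_s:s\le t)\vee\cN$.

\begin{SA}\label{SA:pi}
We are given orthogonal projections $(\pi_t)_{t\in[0,1]}$ on $\cH$ with strictly increasing ranges, such that $\pi_0=0$, $\pi_1=\id$, the map $t\mapsto\pi_th$ is continuous for each $h\in\cH$, and
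\[
\cF_t=\sigma\big(\cI(\pi_th):h\in\cH\big)\vee\cN\quad\text{for all }t\in[0,1].
\]
\end{SA}

This assumption lets us express the projections in terms of paths. For $s\in[0,1]$ and $\xi\in\R^d$, let $\kappa_{s,\xi}\in\cH$ be defined by $\la h,\kappa_{s,\xi}\ra=\xi\cdot h(s)$ for $h\in\cH$. Then $\cI(\kappa_{s,\xi})=\xi\cdot\X_s$.

\begin{lemma}\label{lem:pi}
The space $\pi_t\cH$ is the closed span of $\{\kappa_{s,\xi}:s\le t,\ \xi\in\R^d\}$. Consequently, $\pi_th=0$ if and only if $h=0$ on $[0,t]$.
\end{lemma}

\begin{proof}
For a closed subspace $G\subset\cH$, let $\cF(G):=\sigma(\cI(g):g\in G)\vee\cN$. If $h\perp G$, then $\cI(h)$ is independent of $\cF(G)$. Hence $G$ consists exactly of those $h\in\cH$ for which $\cI(h)$ is $\cF(G)$-measurable, so $\cF(G)$ determines $G$. Both subspaces in the first claim satisfy $\cF(G)=\cF_t$, so they coincide. Taking orthogonal complements gives the second claim.
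\end{proof}

Let $\cC$ be the Polish space of Borel maps $v\colon[0,1]\to\Lambda$, modulo equality a.e., with the topology of convergence in measure.

\begin{lemma}\label{lem:S}
For each $(v,w)\in\cC\times\Omega$, the equation
\[
Y_t=x_0+\int_0^t\mu(s,Y,v_s)\,ds+w_t,\qquad t\in[0,1],
\]
has a unique continuous solution $\bS(v,w)$. The map $\bS$ is continuous, and $e^L$-Lipschitz in $w$.
\end{lemma}

\begin{proof}
Picard iteration gives existence and uniqueness. With $Y':=\bS(v',w')$, Gronwall's lemma gives
\[
\|\bS(v,w)-Y'\|_\infty\le e^L\Big(\|w-w'\|_\infty+\int_0^1|\mu(s,Y',v_s)-\mu(s,Y',v'_s)|\,ds\Big).
\]
The integrand is bounded by $2L(1+\|Y'\|_\infty)$ and tends to zero in measure as $v\to v'$.
\end{proof}

Fix a bounded uniformly continuous function $\varphi\colon C([0,1];\R^d)\to\R$. Set $M:=\sup|\varphi|$ and $\Phi:=\varphi\circ\bS$. By Lemma~\ref{lem:S}, $\Phi$ is continuous, and there is a bounded nondecreasing function $m$ with $m(0+)=0$ such that
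\begin{equation}\label{eq:modulus}
|\Phi(v,w)-\Phi(v,w')|\le m(\|w-w'\|_\infty)\quad\text{for all }v\in\cC\text{ and }w,w'\in\Omega.
\end{equation}
Let $\A$ be the set of $\Lambda$-valued $(\cF_t)$-progressively measurable processes, and define
\[
V^\eps:=\eps\inf_{a\in\A}\log\E\Big[\exp\Big(\frac{\Phi(a,\sqrt\eps\,\X)}{\eps}\Big)\Big].
\]

The limiting game has the cost
\[
C(v,u):=\Phi(v,u)-\tfrac12\|u\|^2,\qquad v\in\cC,\ u\in\cH.
\]
The strategy sets $\sA$ and $\sB$ consist of the measurable maps $\alpha\colon\cC\to\cH$ and $\beta\colon\cH\to\cC$, respectively, such that for all $t\in[0,1]$,
\begin{align*}
v=v'\text{ a.e.\ on }[0,t]&\implies\pi_t\alpha[v]=\pi_t\alpha[v'],\\
\pi_tu=\pi_tu'&\implies\beta[u]=\beta[u']\text{ a.e.\ on }[0,t].
\end{align*}
By Lemma~\ref{lem:pi}, we may read $\pi_tu=\pi_tu'$ as ``$u=u'$ on $[0,t]$'', and we do so from now on. The two values of the game are
\[
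I^-:=\sup_{\alpha\in\sA}\inf_{v\in\cC}C(v,\alpha[v]),\qquad
I^+:=\inf_{\beta\in\sB}\sup_{u\in\cH}C(\beta[u],u),
\]
and the game is called \emph{fair} if they are equal.

We also need a finite version of $I^+$. For $u,u'\in\cH$, let $\tau(u,u')$ be the largest $t\in[0,1]$ such that $u=u'$ on $[0,t]$. For a nonempty finite set $F\subset\cH$, let $\sB_F$ be the set of maps $b\colon F\to\cC$ with $b[u]=b[u']$ a.e.\ on $[0,\tau(u,u')]$ for all $u,u'\in F$. Put
\[
\Gamma(b):=\max_{u\in F}C(b[u],u),\qquad J(F):=\inf_{b\in\sB_F}\Gamma(b).
\]
Restricting strategies in $\sB$ to $F$ shows that
\begin{equation}\label{eq:trivial}
J(F)\le I^+.
\end{equation}

\begin{theorem}[Criens and Nendel]\label{thm:main}
For every bounded uniformly continuous $\varphi$,
\begin{equation}\label{eq:main}
I^-\le\liminf_{\eps\downarrow0}V^\eps\le\limsup_{\eps\downarrow0}V^\eps\le I^+.
\end{equation}
Hence $V^\eps$ converges to the value of the game whenever the game is fair.
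\end{theorem}

\section{Fairness of the game}\label{sec:fair}

The fairness condition in Theorem~\ref{thm:main} turns out to be automatic. The proof combines backward induction with Proposition~\ref{prop:q} below.

\begin{theorem}\label{thm:fair}
For every bounded uniformly continuous $\varphi$, we have $\lim_{\eps\downarrow0}V^\eps=I^-=I^+$.
\end{theorem}

\begin{proof}
Let $\delta>0$, and take $F$ and $q$ from Proposition~\ref{prop:q}. For $b\in\sB_F$, part (i) of that proposition shows that $\beta[h]:=b[q(h)]$ defines an element of $\sB$. Part (ii) with $w=h$ gives $\sup_hC(\beta[h],h)\le\Gamma(b)+\delta$. Thus $I^+\le J(F)+\delta$. In view of Theorem~\ref{thm:main}, it remains to prove $J(F)\le I^-$.

Let $0=s_0<\dots<s_N=1$ include all the times $\tau(u,u')$ with $u,u'\in F$. Write $\sim_k$ for agreement on $[0,s_k]$, understood a.e.\ for elements of $\cC$. On $\cC\times F$, define $W_N:=C$ and, for $k=N,\dots,1$,
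\[
U_k(v,u):=\inf_{v'\sim_{k-1}v}W_k(v',u),\qquad
W_{k-1}(v,u):=\max_{u'\in F,\ u'\sim_{k-1}u}U_k(v,u').
\]
Then $W_k(v,u)$ depends only on the $\sim_k$-classes of $v$ and $u$. In particular, $W_0$ is a constant. The controls $v'\sim_{k-1}v$ are obtained by concatenating $v$ at time $s_{k-1}$ with an arbitrary control, and concatenation is continuous in $v$. By induction, all $U_k$ and $W_k$ are therefore upper semicontinuous, hence Borel, in $v$.

\emph{The maximizer.} Enumerate $F$ and fix $u^0\in F$. Given $v$, let $u^k$ be the first maximizer in the definition of $W_{k-1}(v,u^{k-1})$. Then $u^k$ is a Borel function of $v$ that depends only on the $\sim_{k-1}$-class of $v$. Since $u^N\sim_ku^k$ for all $k$, the map $\alpha[v]:=u^N$ belongs to $\sA$. Moreover,
\[
W_k(v,u^k)\ge U_k(v,u^k)=W_{k-1}(v,u^{k-1}).
\]
So $C(v,\alpha[v])\ge W_0$ for all $v$, which gives $I^-\ge W_0$.

\emph{The minimizer.} Fix $\eta>0$ and $v^0\in\cC$. Given $u\in F$, successively choose $v^k\sim_{k-1}v^{k-1}$ with
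\[
W_k(v^k,u)\le U_k(v^{k-1},u)+\eta\le W_{k-1}(v^{k-1},u)+\eta,
\]
making the same choice for all $u$ in one $\sim_k$-class. Since $v^N\sim_kv^k$ and each $\tau(u,u')$ is one of the $s_k$, the map $b[u]:=v^N$ belongs to $\sB_F$. It satisfies $\Gamma(b)\le W_0+N\eta$. Hence $J(F)\le W_0\le I^-$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the chain \eqref{eq:chain}. Its last inequality is \eqref{eq:trivial}, and \eqref{eq:main} follows by letting $\delta\downarrow0$.

\subsection{Gaussian and functional analytic tools}\label{sec:tools}

We use three classical facts about Gaussian measures on separable Banach spaces.

\begin{enumerate}
\item[(G1)] \emph{Fernique's theorem} \cite[Section~2.8]{Bog} implies $\E[\|\X\|_\infty^2]<\infty$.
\item[(G2)] \emph{The Cameron--Martin theorem} \cite[Section~2.4]{Bog}. Translation by $h\in\cH$ preserves $\P$-null sets, and every random variable $Z\ge0$ satisfies
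\[
\E[Z]=\E\big[Z(\X+h)\exp\big(-\cI(h)-\tfrac12\|h\|^2\big)\big].
\]
\item[(G3)] \emph{Schilder's theorem} \cite[Section~3.4]{DS} and \emph{Varadhan's upper bound} \cite[Lemma~4.3.6]{DZ}. Every bounded upper semicontinuous $f\colon\Omega\to\R$ satisfies
\[
\limsup_{\eps\downarrow0}\eps\log\E\big[e^{f(\sqrt\eps\,\X)/\eps}\big]\le\sup_{h\in\cH}\big(f(h)-\tfrac12\|h\|^2\big).
\]
\end{enumerate}

The next lemma provides a contraction that follows a given path with a delay.

\begin{lemma}\label{lem:Q}
For every $\eta>0$, there are $n\in\mathbb N$ and an operator on $\cH$ of the form
\begin{equation}\label{eq:form}
Qh=\sum_{j=1}^N\la h,f_j\ra\,g_j,\qquad f_j\in\pi_{r_j}\cH,\quad g_j\in\ker\pi_{r_j},\quad r_j\in\big\{0,\tfrac1n,\dots,1\big\},
\end{equation}
such that $\|Qh\|\le\|h\|$ and $\|h-Qh\|_\infty\le3\eta\|h\|$ for all $h\in\cH$.
\end{lemma}

\begin{proof}
The map $(s,\xi)\mapsto\kappa_{s,\xi}$ is continuous, because $\cI(\kappa_{s,\xi})=\xi\cdot\X_s$ is continuous in $L^2(\P)$ by (G1). So the set $\{\kappa_{s,\xi}:s\in[0,1],\ |\xi|=1\}$ is compact. Choose $e_1,\dots,e_p\in\cH$ such that $\eta e_1,\dots,\eta e_p$ is an $\eta$-net of this set. Then
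\begin{equation}\label{eq:net}
\|x\|_\infty\le\eta\max_i|\la x,e_i\ra|+\eta\|x\|\quad\text{for all }x\in\cH.
\end{equation}
Put $t_k:=k/n$ and $\Delta_k:=\pi_{t_k}-\pi_{t_{k-1}}$. Each $t\mapsto\pi_te_i$ is uniformly continuous, so we can fix $n$ with $\sum_i\|\Delta_ke_i\|^2\le1$ for $k=1,\dots,n$. Define
\[
Tx:=\sum_{i=1}^p\sum_{k=1}^n\la x,\pi_{t_{k-1}}e_i\ra\,\Delta_ke_i.
\]
This operator maps $\ker\pi_{t_l}$ into $\ker\pi_{t_{l+1}}$ for $0\le l<n$. Hence $T^n=0$, and $(\id+T)^{-1}=\sum_{l<n}(-T)^l$ leaves every $\ker\pi_{t_l}$ invariant. It follows that
\[
Q:=(\id+T)^{-1}T
\]
has the form \eqref{eq:form}, where the triples $(f_j,g_j,r_j)$ are $\big(\pi_{t_{k-1}}e_i,\,(\id+T)^{-1}\Delta_ke_i,\,t_{k-1}\big)$.

Given $h$, let $x:=(\id+T)^{-1}h$, so that $Qh=Tx$ and $x=h-Qh$. The numbers $y_{ik}:=\la x,\Delta_ke_i\ra$ satisfy $y_{ik}^2\le\|\Delta_kx\|^2\|\Delta_ke_i\|^2$, and therefore $\sum_{i,k}y_{ik}^2\le\|x\|^2$. Thus
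\[
2\la Tx,x\ra=2\sum_i\sum_{l<k}y_{il}y_{ik}=\sum_i\la x,e_i\ra^2-\sum_{i,k}y_{ik}^2\ge\sum_i\la x,e_i\ra^2-\|x\|^2.
\]
Expanding the square in $\|h\|^2=\|x+Tx\|^2$ now gives
\[
\|h\|^2\ge\|Qh\|^2+\sum_i\la x,e_i\ra^2.
\]
In particular, $\|Qh\|\le\|h\|$, $\|x\|\le2\|h\|$ and $|\la x,e_i\ra|\le\|h\|$ for all $i$. By \eqref{eq:net}, $\|x\|_\infty\le3\eta\|h\|$.
\end{proof}

\subsection{Reduction to finitely many paths}

We now extend $Q$ approximately to $\Omega$ and round its coefficients.

\begin{proposition}\label{prop:q}
For every $\delta>0$, there are a finite set $F\subset\cH$, a Borel map $q\colon\Omega\to F$, and numbers $n\in\mathbb N$ and $\rho>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $0\le k<n$ and $w=w'$ on $[0,\frac kn]$, then $q(w)=q(w')$ on $[0,\frac{k+1}n]$. In particular, for any $t$, if $w=w'$ on $[0,t]$, then $q(w)=q(w')$ on $[0,t]$.
\item[(ii)] For all $b\in\sB_F$, $h\in\cH$ and $w\in\Omega$ with $\|w-h\|_\infty\le\rho$,
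\[
\Phi\big(b[q(w)],w\big)-\tfrac12\|h\|^2\le\Gamma(b)+\delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R:=2\sqrt M$, and let $c$ be the norm of the embedding $\cH\subset\Omega$. Fix $\eta>0$ such that
\begin{equation}\label{eq:eta}
m\big((1+3R+c)\eta\big)+R\eta+\tfrac12\eta^2\le\delta,
\end{equation}
and take $n$ and $Q$ from Lemma~\ref{lem:Q}. By Lemma~\ref{lem:pi}, we can approximate $f_j$ by a linear combination $f_j'$ of vectors $\kappa_{s,\xi}$ with $s\le r_j$. The functional $\la\cdot,f_j'\ra$ extends to some $\gamma_j\in\Omega^*$ that depends only on the path up to time $r_j$. For
\begin{equation}\label{eq:near}
\|h\|\le R\quad\text{and}\quad\|w-h\|_\infty\le\rho,
\end{equation}
we have $|\gamma_j(w)-\la h,f_j\ra|\le R\|f_j'-f_j\|+\rho\|\gamma_j\|_{\Omega^*}$, and the values $\gamma_j(w)$ stay in a bounded interval. Let $\theta\colon\R\to\R$ round to the nearest point of a finite grid in that interval (downwards in case of a tie), and define
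\[
q(w):=\sum_{j=1}^N\theta\big(\gamma_j(w)\big)\,g_j\quad\text{for }w\in\Omega,\qquad F:=q(\Omega)\cup\{0\}.
\]
Choosing first the $f_j'$, then $\rho\in(0,\eta]$, and then the grid, we achieve $\|q(w)-Qh\|\le\eta$ whenever \eqref{eq:near} holds.

(i) Suppose that $w=w'$ on $[0,\frac kn]$. The terms of $q(w)$ and $q(w')$ with $r_j\le\frac kn$ are equal. In the other terms $r_j\ge\frac{k+1}n$, so $g_j$ vanishes on $[0,\frac{k+1}n]$ by Lemma~\ref{lem:pi}.

(ii) If $\|h\|>R$, the left-hand side is at most $-M\le C(b[0],0)\le\Gamma(b)$. Otherwise \eqref{eq:near} holds, and $u:=q(w)$ satisfies $\|u\|\le\|h\|+\eta$ and
\[
\|w-u\|_\infty\le\|w-h\|_\infty+\|h-Qh\|_\infty+\|Qh-u\|_\infty\le(1+3R+c)\eta.
\]
By \eqref{eq:modulus} and \eqref{eq:eta}, the left-hand side is at most $C(b[u],u)+\delta\le\Gamma(b)+\delta$.
\end{proof}

For the rest of the proof, fix $\delta>0$ and the corresponding $F$, $q$, $n$ and $\rho$.

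\subsection{Proof of the first inequality in \eqref{eq:main}}\label{sec:first}

\emph{Step 1: $I^-\le J(F)+\delta$.} Given $\alpha\in\sA$ and $b\in\sB_F$, define $\Psi\colon F\to F$ by $\Psi(u):=q(\alpha[b[u]])$. Both $b$ and $\alpha$ are non-anticipative. By Proposition~\ref{prop:q}~(i), $u=u'$ on $[0,\frac kn]$ therefore implies $\Psi(u)=\Psi(u')$ on $[0,\frac{k+1}n]$. All paths agree at time zero, so the iterate $\Psi^n$ is constant, and its value $u$ is a fixed point of $\Psi$. For $h:=\alpha[b[u]]$ we thus have $q(h)=u$, and Proposition~\ref{prop:q}~(ii) with $w=h$ yields
\[
\inf_{v\in\cC}C(v,\alpha[v])\le C(b[u],h)\le\Gamma(b)+\delta.
\]
Take the supremum over $\alpha$ and the infimum over $b$.

\smallskip
\emph{Step 2: $J(F)\le\liminf_{\eps\downarrow0}V^\eps$.} Fix $\eps>0$ and $a\in\A$, and set
\[
b_\omega[u]:=a\big(\omega+u/\sqrt\eps\big)\in\cC\qquad\text{for }\omega\in\Omega,\ u\in F.
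\]
We claim that $b_\omega\in\sB_F$ for almost every $\omega$. Let $u,u'\in F$ and $s\le\tau(u,u')$. Being $\cF_s$-measurable, $a_s$ is a.s.\ equal to a Borel function of the stopped path $\X_{\cdot\wedge s}$. Translations by elements of $\cH$ preserve null sets, so $b_\omega[u](s)=b_\omega[u'](s)$ for almost every $\omega$. The claim follows from Fubini's theorem, as there are only finitely many pairs $u,u'$. Consequently,
\begin{equation}\label{eq:as}
\max_{u\in F}C(b_\X[u],u)\ge J(F)\quad\text{a.s.}
\end{equation}

Let $Z:=\exp(\Phi(a,\sqrt\eps\,\X)/\eps)$ and $D_\eps:=m(\sqrt\eps\,\|\X\|_\infty)+\sqrt\eps\max_{u\in F}|\cI(u)|$. For each $u\in F$, (G2) with $h=u/\sqrt\eps$ and \eqref{eq:modulus} give
\[
\E[Z]=\E\Big[\exp\frac{\Phi(b_\X[u],\sqrt\eps\,\X+u)-\frac12\|u\|^2-\sqrt\eps\,\cI(u)}{\eps}\Big]
\ge\E\Big[\exp\frac{C(b_\X[u],u)-D_\eps}{\eps}\Big].
\]
Sum over $u\in F$ and bound the sum inside the expectation from below by its largest term. By \eqref{eq:as} and Jensen's inequality,
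\[
|F|\,\E[Z]\ge\E\big[e^{(J(F)-D_\eps)/\eps}\big]\ge e^{(J(F)-\E[D_\eps])/\eps}.
\]
The right-hand side does not depend on $a$, so $V^\eps\ge J(F)-\E[D_\eps]-\eps\log|F|$. Finally, $\E[D_\eps]\to0$ by dominated convergence. \qed

\subsection{Proof of the last inequality in \eqref{eq:main}}

It remains to show $\limsup_{\eps\downarrow0}V^\eps\le J(F)+\delta$. Let $b\in\sB_F$, and pick Borel representatives of the finitely many controls $b[u]$. After setting them all equal to one constant on a common Borel null set, we have $b[u](s)=b[u'](s)$ for \emph{every} $s\le\tau(u,u')$. The process
\[
a_s(\omega):=b\big[q(\sqrt\eps\,\omega)\big](s)
\]
is jointly Borel. By Proposition~\ref{prop:q}~(i), it satisfies $a_s(\omega)=a_s(\omega_{\cdot\wedge t})$ for $s\le t$. Hence $a\in\A$, and
\[
V^\eps\le\eps\log\E\big[e^{f(\sqrt\eps\,\X)/\eps}\big],\qquad\text{where }f(w):=\Phi\big(b[q(w)],w\big).
\]
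Let $f^*\ge f$ be the upper semicontinuous envelope of the bounded function $f$. For $h\in\cH$, we have $f^*(h)\le\sup_{\|w-h\|_\infty\le\rho}f(w)$. So (G3) and Proposition~\ref{prop:q}~(ii) give
\[
\limsup_{\eps\downarrow0}V^\eps\le\sup_{h\in\cH}\big(f^*(h)-\tfrac12\|h\|^2\big)\le\Gamma(b)+\delta.
\]
Taking the infimum over $b$ completes the proof of \eqref{eq:chain}, and hence of Theorem~\ref{thm:main}. \qed

\end{document}
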